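\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cantor}{2^\omega}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\pos}{$\bP^1_1$ on $\bS^1_1$}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{The limits of hypergraphable forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zapletal asked which idealized forcings can be presented by countably many analytic hypergraphs, and suspected that the product of two Sacks forcings cannot. We confirm the suspicion. We then show that the general question has no simple answer. Among proper, Baire category preserving quotients of \pos\ ideals, having such a presentation below a dense set of conditions is a complete $\bP^1_4$ property, and having one outright is $\bP^1_4$-hard. For one such forcing, defined without parameters, a presentation exists exactly when there is a nonconstructible real.
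\end{abstract}

\section{Introduction}

The aim of this paper is to determine the reach of Zapletal's method of presenting forcings by hypergraphs \cite{Z19}. A \emph{hypergraph} on a Polish space $X$ is a set $G\subset X^{\leq\omega}$, whose elements are called edges. A set is a $G$-\emph{anticlique} if it contains the range of no edge. For a countable family $\cG$ of analytic hypergraphs, $I_\cG$ is the $\sigma$-ideal generated by the Borel sets which are anticliques for some member of $\cG$. For a $\sigma$-ideal $I$, the poset $P_I$ consists of the Borel sets not in $I$, ordered by inclusion.

\begin{definition}
Let $\mathbb P$ be a poset.
\begin{enumerate}
\item $\mathbb P$ is \emph{hypergraphable} if it is forcing equivalent to some $P_{I_\cG}$, meaning that the two posets have isomorphic completions;
\item $\mathbb P$ is \emph{somewhere hypergraphable} if its restriction to some condition is hypergraphable, and \emph{nowhere hypergraphable} otherwise;
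\item $\mathbb P$ is \emph{locally hypergraphable} if the conditions with hypergraphable restrictions are dense.
\end{enumerate}
\end{definition}

Sacks, Miller and Silver forcing are hypergraphable, and a presentation of this kind makes a long list of preservation theorems available. Zapletal found two constraints: the ideal $I_\cG$ is \pos, and its quotient preserves Baire category if it is proper. One of his two main problems \cite[Question 1.3]{Z19} is to characterize the idealized forcings which are hypergraphable. He named the product of two Sacks forcings as a poset which meets both constraints and probably has no presentation. Our first result proves this.

\begin{theorem}
\label{sackstheorem}
The product of two copies of Sacks forcing is nowhere hypergraphable. The same holds for the iteration of Sacks forcing along any countable partial order which is not linear.
\end{theorem}

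One might hope to repair the list of constraints by adding a third. The main result shows that no constraint of reasonable complexity will do. Call a family $\langle I_c\colon c\in\cantor\rangle$ of $\sigma$-ideals on $X$, each generated by Borel sets, \emph{uniform} if for every analytic set $A\subset\cantor\times\omega^\omega\times X$ the set $\{\langle c,e\rangle\colon A_{c,e}\in I_c\}$ is coanalytic. In particular, each $I_c$ is then \pos.

\begin{theorem}
\label{maintheorem}
There is a hypergraphable poset $P_K$ with the following properties.
\begin{enumerate}
\item For every $\bS^1_3$ set $S\subset\cantor$ there is a uniform family $\langle I_c\rangle$ such that $P_{I_c}$ is forcing equivalent to $P_K$ if $c\in S$, and is nowhere hypergraphable if $c\notin S$.
\item For every $\bP^1_4$ set $S\subset\cantor$ there is a uniform family $\langle I_c\rangle$ such that $P_{I_c}$ is forcing equivalent to $P_K$ if $c\in S$, and is not locally hypergraphable if $c\notin S$.
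\end{enumerate}
In both cases, all the posets $P_{I_c}$ are proper and preserve Baire category.
\end{theorem}

For proper quotients, counting quantifiers shows that being somewhere hypergraphable is $\bS^1_3$ and being locally hypergraphable is $\bP^1_4$ (Corollary~\ref{complexitycorollary}). Thus these obvious descriptions are optimal, and no $\bS^1_4$ condition on the ideal characterizes the hypergraphable forcings. This excludes a dichotomy of the usual kind, in which failure is witnessed by a Borel isomorphism with one of countably many canonical examples, since that would make failure $\bS^1_3$. Individual instances of the problem are independent of ZFC (Corollary~\ref{independencecorollary}).

Section~\ref{fansection} contains the combinatorial core, Theorem~\ref{fantheorem}. Given hypergraphs with edges in all perfect rectangles, it produces a Borel set which contains no uncountable rectangle and yet is not covered by countably many Borel anticliques. The difficulty is that the edges may be infinite and nothing is known about their shape. The set is assembled from countably many reals, of which only certain finite subfamilies, the fans, must be mutually Cohen generic. Section~\ref{sackssection} derives Theorem~\ref{sackstheorem}.

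Section~\ref{antisection} uses the remaining freedom: the triples which are not fans can be made to compute any given real. This gives Borel sets which a given family of hypergraphs cannot recognize as small, although their definition can be recovered from any large subset. Adding many such sets to a suitable ideal $I_\cG$ preserves its definability and the properness of its quotient, and leads to Theorem~\ref{maintheorem}. Quoted facts and auxiliary computations are collected in Section~\ref{appendix}.

The closest earlier result is the observation in \cite[Section 5.2]{Z19} that one natural pair of graphs does not generate the ideal of the Sacks product. It rests on Shelah's Borel sets with large rectangles but no perfect ones \cite{Sh}. Sparse sets of uncountable Borel chromatic number go back to Kechris, Solecki and Todorcevic \cite{KST}, and for infinite edges to Lecomte \cite{Le}. Cohen reals in which prescribed subfamilies code a given real were built by Mostowski \cite{Mo} and, in great generality, in \cite{HH}; Proposition~\ref{codingproposition} is a simple variant. The use of complexity to exclude a basis theorem follows Todor\v cevi\'c and Vidny\'anszky \cite{TV}. Schilhan \cite{Sc} recently found an ideal with a proper quotient which is not even $\mathbf\Delta^1_2$ on $\bS^1_1$. That ideal violates Zapletal's first constraint, while the ideals of Theorem~\ref{maintheorem} satisfy both.

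For the global notion we obtain only a lower bound, and our presentation of $P_K$ uses infinite edges. Two questions remain.

\begin{question}
What is the exact complexity of being hypergraphable, for proper quotients of \pos\ ideals?
\end{question}

\begin{question}
Is there a simpler description of the proper forcings presented by hypergraphs with finite edges only?
\end{question}

We use \cite{Ke95} for classical and \cite{Ka08} for effective descriptive set theory. Perfect sets are nonempty. A fixed recursive pairing function splits each $\xi\in\cantor$ into \emph{columns} $(\xi)_m\in\cantor$ for $m\in\omega$. A \emph{countable model} is a countable elementary submodel of a large structure, identified with its transitive collapse when we force over it. If $\Phi$ is a Borel map into the space carrying a hypergraph $G$, the \emph{pullback} of $G$ is $\{e\colon\Phi\circ e\in G\}$. It is analytic if $G$ is, and preimages of $G$-anticliques are anticliques of the pullback.

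\section{The fan theorem}
\label{fansection}

\subsection{A relation without rectangles}

\begin{definition}
Three nodes of a tree form a \emph{skew triple} if they are pairwise incomparable and their three pairwise meets are not all equal. A set of nodes, possibly from several trees, is a \emph{fan} if it contains no skew triple.
\end{definition}

We will use the following observation twice.
\begin{itemize}
\item[($\dagger$)] Given uncountably many branches through a countable tree of height $\omega$, every sufficiently high level contains a skew triple each of whose nodes lies on uncountably many of the branches.
\end{itemize}
To see this, discard the branches passing through a node which lies on only countably many of them. Among the rest, choose two, and then a third which parts from the second after the second has parted from the first.

We now fix two countable rooted trees of height $\omega$, called \emph{left} and \emph{right}. Their nodes are listed together in order type $\omega$, and nodes listed earlier are called \emph{older}. Each node $v$ carries a nonempty basic open set $O_v\subset\cantor$ and a finite set $F_v$ of older nodes, taken from the same level of the opposite tree. Nodes $u,v$ are \emph{linked} if $u\in F_v$ or $v\in F_u$. We require:
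\begin{itemize}
\item[(S1)] the roots are linked, and the parents of linked nodes are linked;
\item[(S2)] each $F_v$ is a fan;
\item[(S3)] if $p$ is a node, $O\subset\cantor$ is a nonempty basic open set, and $F$ is a finite fan on the next level of the opposite tree whose members all have parents linked to $p$, then $p$ has infinitely many children $v$ with $O_v=O$ and $F_v=F$.
\end{itemize}
To build a recursive structure of this kind, start with two linked roots and add one node at a time, serving each request in (S3) infinitely often. Adding a node changes no links between older nodes, so requests never become invalid.

Let $Z$ be the Polish space of pairs $\langle b,b'\rangle$ of a left and a right branch which are linked on every level. For linked nodes $u,v$, let $[u,v]$ be the set of pairs in $Z$ passing through them. These sets are nonempty by (S1) and (S3), and form a basis of $Z$.

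\begin{proposition}
\label{rectangleproposition}
$Z$ contains no product of two uncountable sets.
\end{proposition}

\begin{proof}
Otherwise ($\dagger$) gives a left and a right skew triple on the same level with all nine pairs linked. If $v$ is the youngest of the six nodes, then $F_v$ contains the opposite triple, contradicting (S2).
\end{proof}

\begin{definition}
Let $M$ be a countable model. An assignment $a$ of reals $a_v\in O_v$ to all nodes $v$ is $M$-\emph{admissible} if for every finite fan $F$, the tuple $\langle a_v\colon v\in F\rangle$ is Cohen generic over $M$. For a branch $b$, let $a[b]$ be the real whose $m$-th column is $a_v$, where $v$ is the node of $b$ on level $m$. Let
\[B(a)=\{\langle a[b],a[b']\rangle\colon\langle b,b'\rangle\in Z\}.\]
\end{definition}

Any point of $\prod_vO_v$ which is Cohen generic over $M$ is $M$-admissible. Any two nodes form a fan, so the reals in an admissible assignment are distinct. It follows that $B(a)$ is a Borel set containing no product of two uncountable sets.

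\subsection{Positivity}

Call a perfect set $P\subset\cantor$ \emph{spread} if for some $m$ the map $\xi\mapsto(\xi)_m$ is injective on $P$.

\begin{theorem}
\label{fantheorem}
Let $W$ be a nonempty Polish space and $\cG$ a countable family of analytic hypergraphs on $\cantor\times\cantor\times W$. Suppose that $P\times Q\times W'$ contains an edge of each $G\in\cG$ whenever $P,Q$ are spread perfect sets and $W'\subset W$ is a nonmeager Borel set. If $M$ is a countable model containing $W$ and $\cG$, and $a$ is $M$-admissible, then $B(a)\times W\notin I_\cG$.
\end{theorem}

\begin{proof}
Suppose that countably many Borel anticliques cover $B(a)\times W$. By the Baire category theorem, one of them, say the $G$-anticlique $A$, has the following property. There are linked nodes $u^*,v^*$ on some level $k$, a basic open set $W_0\subset W$, and dense open sets $D_e\subset[u^*,v^*]\times W_0$ for $e\in\omega$, such that
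\[\langle b,b',w\rangle\in\textstyle\bigcap_eD_e\quad\text{implies}\quad\langle a[b],a[b'],w\rangle\in A.\]
We will find a $G$-edge in $A$.

The nodes on the paths from the roots to $u^*$ and $v^*$ form a fan. Let $M_0$ be the Cohen extension of $M$ by their reals, and let $\mathbb C$ be the poset $\mathrm{Coll}(\omega,\cc)$ of $M_0$. The \emph{tail} of a real is the sequence of its columns with index greater than $k$.

\begin{claim}
\label{nameclaim}
In $M_0$ there are $\mathbb C$-names $\dot\xi_i,\dot\eta_j,\dot w_t$ for $i,j,t\in\omega$ such that the following is forced:
\begin{enumerate}
\item[(a)] $\dot w_t\in W_0$, and the set of all triples $\langle\dot\xi_i,\dot\eta_j,\dot w_t\rangle$ contains a $G$-edge;
\item[(b)] the first $k+1$ columns of each $\dot\xi_i$ are the reals along the path to $u^*$, and similarly for $\dot\eta_j$ and $v^*$;
\item[(c)] for all $n,t$, the tuple $\dot z_{n,t}$ consisting of the tails of $\dot\xi_i,\dot\eta_i$ for $i\leq n$, followed by $\dot w_t$, is Cohen generic over $M_0$.
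\end{enumerate}
\end{claim}

\begin{proof}
Let $g\subset\mathbb C$ be generic over $M_0$. In $M_0[g]$, choose a pair of perfect sets of tails which is generic over $M_0$ for the usual forcing with finite trees. Prefix the columns specified in (b) to obtain perfect sets $P,Q$. Let $W'$ be the set of points of $W_0$ which are Cohen generic over $M_0[P,Q]$. It is a dense $G_\delta$ subset of $W_0$ coded in $M_0[g]$.

If $w\in W'$, the pair of perfect sets is generic over $M_0[w]$ by the product theorem. Hence the tails of finitely many distinct points of $P$ and of $Q$, together with $w$, form a tuple Cohen generic over $M_0$. In particular $P$ and $Q$ are spread, so $P\times Q\times W'$ contains a $G$-edge. By Mostowski absoluteness it contains one in $M_0[g]$. Take injective sequences $\xi_i\in P$ and $\eta_j\in Q$, and a sequence $w_t\in W'$, which include all coordinates of the vertices of this edge. Since $g$ was arbitrary, the names exist.
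\end{proof}

We now build a generic filter for which the reals $\xi_i$ and $\eta_j$ come from linked branches. At stage $n$ we will have a condition $q_n\in\mathbb C$, a level $m_n$, and, for each $i<n$, a left path $\langle u_i^l\colon k\leq l\leq m_n\rangle$ starting at $u^*$ and a right path $\langle v_i^l\colon k\leq l\leq m_n\rangle$ starting at $v^*$. The demands are:
\begin{enumerate}
\item the nodes $u_i^{k+1}$ are pairwise distinct, and so are the nodes $v_i^{k+1}$;
\item every chosen left node is linked to every chosen right node on its level;
\item there is a filter $g\ni q_n$ generic over $M_0$ such that $(\dot\xi_i/g)_l=a_{u_i^l}$ and $(\dot\eta_i/g)_l=a_{v_i^l}$ for all $i<n$ and $k<l\leq m_n$.
\end{enumerate}
Start with the trivial condition $q_0$ and $m_0=k$. To each $n\geq1$ assign a quadruple $\langle i,j,t,e\rangle$ with $i,j<n$, so that every quadruple is used. At stage $0$ put $t=0$.

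Consider stage $n$, and let $g$ witness (3). Apply Proposition~\ref{cohenproposition} to $\dot z_{n,t}$ and $q_n$. It gives a basic open box around $\dot z_{n,t}/g$ such that every point of the box which is Cohen generic over $M_0$ is the value of $\dot z_{n,t}$ under some generic filter containing $q_n$. The box has a factor $W_1\subset W_0$, and one factor for each side, each index $\leq n$ and each level $>k$. All but finitely many of the latter equal $\cantor$. By (3), the reals of the nodes chosen so far lie in the corresponding factors.

To \emph{extend a path by the rule} means to append a child $v$ of its last node such that $O_v$ is the corresponding factor, and $F_v$ consists of all nodes chosen so far on that level of the opposite tree. These nodes form a fan by (1), and their parents are linked to the parent of $v$ by (2). Thus (S3) provides infinitely many such $v$, and the extension preserves (2). The stage has three steps.

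\smallskip\noindent\textbf{Step 1.} Extend the $i$-th left path and the $j$-th right path by the rule to a level above $m_n$ beyond which all factors are trivial. Since $D_e$ is dense and open, we can continue these two paths to linked nodes $u,v$ on some level $m_{n+1}$ and find a nonempty basic open $W_2\subset W_1$ with $[u,v]\times W_2\subset D_e$. Demand (2) persists by (S1). If $n=0$, omit this step and put $m_1=k+1$ and $W_2=W_1$.

\smallskip\noindent\textbf{Step 2.} Extend all other paths of index $\leq n$ by the rule to level $m_{n+1}$. The two paths of index $n$ start at $u^*$ and $v^*$, and receive previously unused nodes on level $k+1$.

\smallskip\noindent\textbf{Step 3.} By (1), the chosen nodes together with the ancestors of $u^*$ and $v^*$ form a fan. By admissibility and the product theorem, the reals of the chosen nodes above level $k$ form a tuple Cohen generic over $M_0$. They lie in the corresponding factors of the box. Complete them to a point of the box which is Cohen generic over $M_0$ and has its last coordinate in $W_2$. This point equals $\dot z_{n,t}/g'$ for some generic filter $g'\ni q_n$. Choose $q_{n+1}\in g'$ below $q_n$ which forces $\dot w_t\in W_2$ and lies in the $n$-th dense open subset of $\mathbb C$ in $M_0$. Then $g'$ witnesses (3) at stage $n+1$.

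\smallskip
In the end, the conditions $q_n$ generate a filter $g$ generic over $M_0$, and the paths determine left branches $b_i$ and right branches $b'_j$. Each bit of $\dot\xi_i$ is decided by $q_n$ for all large $n$. By (3) and (b), the decision agrees with $a[b_i]$. Thus $\dot\xi_i/g=a[b_i]$, and likewise $\dot\eta_j/g=a[b'_j]$. By (2) and Step 1, $\langle b_i,b'_j,\dot w_t/g\rangle\in\bigcap_eD_e$ for all $i,j,t$. Therefore $A$ contains all the triples in (a). These contain a $G$-edge in $M_0[g]$, and so in $V$. This is the desired contradiction.
\end{proof}

\begin{example}
Let $W$ be a point, and let the edges enumerate products of two nonempty countable sets without isolated points. We obtain a Borel subset of $\cantor\times\cantor$ with no uncountable rectangle, such that in every countable Borel partition of it, some piece contains a product of this kind.
\end{example}

\section{Products and iterations of Sacks forcing}
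\label{sackssection}

Let $\Omega$ be a countable partial order. Following Kanovei \cite{Ka99}, call a continuous injection $H\colon(\cantor)^\Omega\to(\cantor)^\Omega$ \emph{projection-keeping} if for every downward closed $\Omega_0\subset\Omega$,
\[x\restriction\Omega_0=x'\restriction\Omega_0\iff H(x)\restriction\Omega_0=H(x')\restriction\Omega_0.\]
The Sacks iteration along $\Omega$ is the poset of ranges of such maps, ordered by inclusion. It is proper by the fusion argument of \cite{Ka99}. If $\Omega$ is an antichain, the conditions are the products of perfect sets, and we get the product of Sacks forcings.

Every nonmeager Borel subset of a countable power of $\cantor$ contains a product of perfect sets, and a projection-keeping map sends such a product onto a condition. Hence the Borel sets containing no condition are closed under countable unions. They generate a $\sigma$-ideal $I_\Omega$, and the iteration is dense in $P_{I_\Omega}$.

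\begin{proof}[Proof of Theorem~\ref{sackstheorem}]
Let $i,j\in\Omega$ be incomparable, and suppose that the iteration is somewhere hypergraphable. By Proposition~\ref{transferproposition}, there are a projection-keeping map $H$ and a family $\cG$ such that $I_\Omega$ and $I_\cG$ contain the same Borel subsets of the range of $H$. Write $(\cantor)^\Omega=\cantor\times\cantor\times W$, where the first two factors are the coordinates $i$ and $j$.

If $P,Q$ are perfect and $W'\subset W$ is Borel and nonmeager, then $H[P\times Q\times W']$ contains a condition. So it contains an edge of each $G\in\cG$. Theorem~\ref{fantheorem} therefore applies to the pullbacks under $H$, and gives an admissible $a$ with $H[B(a)\times W]\notin I_\cG$. This Borel set must contain the range of a projection-keeping map $H'$. The map $H^{-1}\circ H'$ is projection-keeping and has range inside $B(a)\times W$.

Fix all coordinates of its argument except $i$ and $j$. Coordinate $i$ of the value depends only on coordinate $i$ of the argument, because the set $\{l\colon l\leq i\}$ omits $j$. Comparing this set with $\{l\colon l<i\}$ shows that the dependence is injective. The same holds for $j$. Thus $B(a)$ contains a product of two uncountable sets, contradicting Proposition~\ref{rectangleproposition}.
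\end{proof}

Countable well-ordered iterations of Sacks forcing are hypergraphable \cite[Section 5.3]{Z19}. So for well-founded $\Omega$, the iteration is hypergraphable exactly when $\Omega$ is linear. The theorem also shows that proper hypergraphable posets are not closed under products, in contrast with the finitary actionable posets of \cite[Section 5.2]{Z19}.

\section{Anti-classification results}
\label{antisection}

\subsection{The base ideal}

We first need a tree forcing in which any real can be written into a condition so that no stronger condition erases it. The alphabet is $\Lambda=\omega\times2^{<\omega}$.

\begin{definition}
For a finite sequence $\vec f=\langle f_0,\dots,f_{n-1}\rangle$ in $\cantor$ and $k\in\omega$, let
\[[\vec f;k]=\{\langle i,\langle f_0(i),\dots,f_{n-1}(i)\rangle\conc\tau\rangle\colon i\in\omega,\ \tau\in2^k\}\subset\Lambda.\]
This is a \emph{comb} of \emph{rank} $k$ and \emph{length} $n+k$, with \emph{labels} $f_0,\dots,f_{n-1}$. A subset of $\Lambda$ is \emph{large} if it contains combs of all ranks. It is \emph{regular} if it has the form $\bigcup_k[\vec f_k;k]$ with the lengths strictly increasing in $k$; the combs $[\vec f_k;k]$ are its \emph{constituents}.
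\end{definition}

The basic property of combs is immediate from the definition:
\begin{itemize}
\item[($*$)] $[\vec g;l]\subset[\vec f;k]$ if and only if the lengths agree and $\vec f$ is an initial segment of $\vec g$.
\end{itemize}
A comb contained in a regular set lies in a single constituent. Every large set has a regular subset, and $\Lambda$ itself is regular, with no labels.

Let $Y=\Lambda^\omega$. A set $U\subset Y$ is \emph{thin} if there is no $t\in\Lambda^{<\omega}$ for which the set $\{\lambda\colon t\conc\lambda\text{ has an extension in }U\}$ is large. Closures of thin sets are thin, and a set which is not thin has a countable subset which is not thin. Let $J$ be the $\sigma$-ideal generated by the closed thin sets. It is given by the analytic hypergraph of sequences whose range is not thin.

A nonempty tree $T\subset\Lambda^{<\omega}$ is \emph{regular} if every node extends to a splitting node, and at each splitting node the set of available letters is regular. The \emph{labels} of $T$ are the labels of the constituents of these sets. The \emph{marks} of $T$ are its labels and their columns. We record three properties.
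\begin{itemize}
\item[(T1)] Thin subsets of $[T]$ are nowhere dense in $[T]$.
\item[(T2)] Deleting the labels identifies a regular set with $\Lambda$, preserving combs and their ranks in both directions. This gives a canonical homeomorphism $h_T\colon Y\to[T]$, Borel in $T$, which preserves thinness in both directions.
\item[(T3)] For $\xi\in\cantor$, prune $T$ by replacing each set $\bigcup_k[\vec f_k;k]$ of available letters with its subset $\bigcup_k[\vec f_{k+1}\conc\xi;k]$. The result is a regular tree $T^\xi\subset T$. In each of its constituents, the labels are some labels of $T$ followed by $\xi$.
\end{itemize}

\begin{definition}
Let $X=\cantor\times Y$. The $\sigma$-ideal $K$ on $X$ is generated by the sets $\{x\}\times Y$ and the Borel sets whose vertical sections are all thin.
\end{definition}

The ideal $K$ is given by two analytic hypergraphs. The first consists of the pairs of points with distinct first coordinates. The second consists of the sequences which lie in a single vertical section and whose second coordinates do not form a thin set. Thus $P_K$ is hypergraphable.

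\begin{definition}
A \emph{template} $\bT$ is a Borel function $x\mapsto T_x$ from a perfect set $P\subset\cantor$ to the set of regular trees. Its \emph{body} is $[\bT]=\{\langle x,u\rangle\colon x\in P,\ u\in[T_x]\}$. A set of reals \emph{controls} $\bT$ if it contains every real which is a mark of $T_x$ for two different points $x$.
\end{definition}

Write $\theta_P\colon\cantor\to P$ for the canonical homeomorphism. By (T2), the map $\langle\xi,w\rangle\mapsto\langle\theta_P(\xi),h_{T_{\theta_P(\xi)}}(w)\rangle$ is a Borel bijection of $X$ with $[\bT]$ which preserves $K$ in both directions. So $P_K$ is isomorphic to its restriction to any body. The following is proved in Section~\ref{appendix}.

\begin{proposition}
\label{templateproposition}
A $\Sigma^1_1(z)$ set $A\subset X$ is $K$-positive if and only if it contains the body of a continuous template controlled by $\Delta^1_1(z)$. This is a $\Sigma^1_1$ property of $z$ and the index of $A$.
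\end{proposition}

Since $\cantor$ splits into $\cc$ many perfect sets, $P_K$ has a maximal antichain consisting of $\cc$ many bodies. Therefore $\RO(P_K)\cong\RO(P_K)^{\cc}$, and so
\begin{equation}
\label{powers}
\RO(P_K)^\kappa\cong\RO(P_K)\quad\text{whenever }1\leq\kappa\leq\cc.
\end{equation}

\subsection{Coding by skew triples}

\begin{proposition}
\label{codingproposition}
There is a $\Delta^1_1$ function assigning to each $y\in\cantor$ distinct reals $a^y_v\in O_v$, indexed by the nodes of Section~\ref{fansection}, such that:
\begin{enumerate}
\item if $M$ is a countable model all of whose reals are recursive in $y$, then $a^y$ is $M$-admissible;
\item if $\{v_0,v_1,v_2\}$ is a skew triple, then $y$ is recursive in $a^y_{v_0}\oplus a^y_{v_1}\oplus a^y_{v_2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recursively assign distinct natural numbers to the skew triples. In a $\Delta^1_1$ way, choose from $y$ a sequence of reals $d=\langle d_v\rangle$ which belongs to every dense $\Sigma^0_1(y)$ set. For the triple $\{v_0,v_1,v_2\}$ with number $n$ and youngest node $v_2$, replace the $n$-th column of $d_{v_2}$ with $(d_{v_0})_n+(d_{v_1})_n+y$, adding modulo $2$. After doing this for all triples, overwrite an initial segment of each real to place it in $O_v$. Call the result $a^y_v$. The sum of the three $n$-th columns differs from $y$ in finitely many places, which gives (2).

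A finite fan $F$ contains at most two nodes of each skew triple, and any two of the three columns above can be prescribed freely. Hence the map from $d$ to $\langle a^y_v\colon v\in F\rangle$ is a continuous open surjection onto $\prod_{v\in F}O_v$, and it is recursive in $y$. So this tuple belongs to every dense $\Sigma^0_1(y)$ subset of $(\cantor)^F$. This gives (1) and the distinctness of the reals.
\end{proof}

Let $E_y=\{a^y[b]\colon b\text{ is a left branch}\}$. This set is $\Delta^1_1(y)$, uniformly in $y$. Each column takes only countably many values on $E_y$, so \emph{$E_y$ has countable intersection with every spread perfect set}.

\subsection{The ideals}

Fix a real $c$ and a $\Pi^1_1(c)$ relation $R\subset\cantor\times\cantor$. Call a real $r$ \emph{refutable} if $\langle r,s\rangle\in R$ for some $s$.

\begin{definition}
A \emph{code} is a real $y$ which encodes, in a fixed recursive way,
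\begin{enumerate}
\item a continuous template $x\mapsto T^y_x$ with domain $P^y$;
\item a list $\langle r_n\colon n\in\omega\rangle$ of reals whose range controls this template;
\item reals $s_n$ such that $\langle r_n,s_n\rangle\in R$ for all $n$.
\end{enumerate}
Write $\theta_y=\theta_{P^y}$, and put
\[B_y=\bigl\{\langle\theta_y(\xi),u\rangle\colon\xi\in E_y,\ u\in[(T^y_{\theta_y(\xi)})^\xi]\bigr\}.\]
The $\sigma$-ideal $I_R$ is generated by the generators of $K$ and the sets $B_y$ for all codes $y$.
\end{definition}

The set of codes is $\Pi^1_1(c)$. Each $B_y$ is Borel with closed vertical sections, and the relation ``$y$ is a code and $p\in B_y$'' is $\Pi^1_1(c)$.

\begin{theorem}
\label{idealtheorem}
The ideal $I=I_R$ has the following properties.
\begin{enumerate}
\item $X\notin I$, and $I$ is \pos, uniformly in $c$ and the index of $R$.
\item $P_I$ is proper and preserves Baire category.
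\item If every real is refutable, then $P_I$ is nowhere hypergraphable.
\item If some real is not refutable, then $P_I$ is forcing equivalent to $P_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that a template $\bT$ \emph{displays} a code $y$ if there are uncountably many $\xi\in E_y$ such that $x=\theta_y(\xi)$ lies in the domain of $\bT$ and $\xi$ is a label of $T_x$. Call $\bT$ \emph{pure} if its body is disjoint from $B_y$ for every code $y$ which it displays. Three claims describe the ideal in these terms.

\begin{claim}
\label{decodeclaim}
If $\bT$ is controlled by $\Delta^1_1(z)$ and displays $y$, then $y\in\Delta^1_1(z)$.
\end{claim}

\begin{proof}
There are uncountably many left branches $b$ such that $a^y[b]$ is a label of $T_x$ for $x=\theta_y(a^y[b])$. Distinct branches give distinct points $x$. By ($\dagger$), there is a skew triple each of whose nodes $v$ lies on more than one of these branches. For these three nodes, $a^y_v$ is a mark of $T_x$ for two different $x$, and so belongs to $\Delta^1_1(z)$. Now apply Proposition~\ref{codingproposition}(2).
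\end{proof}

\begin{claim}
\label{pureclaim}
If $\bT$ is pure and $D$ is a generator of $I$, then $D_x\cap[T_x]$ is nowhere dense in $[T_x]$ for all but countably many $x$. Consequently, a Borel set whose section at $x$ is nonmeager in $[T_x]$ for uncountably many $x$ is $I$-positive.
\end{claim}

\begin{proof}
For the generators of $K$ this follows from (T1). Let $D=B_y$, and suppose that $D_x$ is somewhere dense in $[T_x]$. Then $x=\theta_y(\xi)$ for some $\xi\in E_y$, and the closed set $D_x=[(T^y_x)^\xi]$ contains a relatively open subset of $[T_x]$. So some constituent of $T_x$ is contained in a constituent of $(T^y_x)^\xi$. By ($*$) and (T3), $\xi$ is a label of $T_x$. If this happened for uncountably many $x$, then $\bT$ would display $y$ while its body meets $B_y$.
\end{proof}

\begin{claim}
\label{denseclaim}
Let $c$ be recursive in $z$, let $A\subset X$ be $\Sigma^1_1(z)$, and put
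\[A'=A\setminus\textstyle\bigcup\{B_y\colon y\in\Delta^1_1(z)\text{ is a code}\}.\]
Then $A\notin I$ if and only if $A'\notin K$. In that case $A$ contains the body of a continuous pure template controlled by $\Delta^1_1(z)$.
\end{claim}

\begin{proof}
The set $A'$ is $\Sigma^1_1(z)$, uniformly, since $\Pi^1_1$ is closed under existential quantification over $\Delta^1_1(z)$. If $A'\in K$, then $A\in I$, as only countably many sets $B_y$ were removed. Otherwise, Proposition~\ref{templateproposition} gives a continuous template controlled by $\Delta^1_1(z)$ with body inside $A'$. It is pure by Claim~\ref{decodeclaim}, so its body is $I$-positive by Claim~\ref{pureclaim}.
\end{proof}

\noindent\textbf{Proof of (1).} The constant template with value $\Lambda^{<\omega}$ has no labels, so it is pure and $X\notin I$. The definability follows from Claim~\ref{denseclaim} and the last sentence of Proposition~\ref{templateproposition}.

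\smallskip\noindent\textbf{Proof of (2).} Let $M$ be a countable model containing $I$. By Fact~\ref{properfact}, it is enough to show that $P_I\cap M$ forces its generic point out of every generator $D$ of $I$. The set $\mathbb P$ of bodies of continuous pure templates in $M$ is dense in $P_I\cap M$ by Claim~\ref{denseclaim}. Suppose that $[\bT]\in\mathbb P$ forces the generic point into $D$, and let $P$ be the domain of $\bT$.

Shrinking the domain of a continuous pure template to a perfect subset preserves purity. So does restricting all its trees to the nodes comparable with a common node $t$. Indeed, both operations only remove points and labels. In particular, taking domains is a projection of $\mathbb P$ onto the poset $\mathbb Q$ of perfect sets in $M$.

Let $N$ be a countable model containing $M$ and $D$. There are uncountably many points $x\in P$ which are $\mathbb Q$-generic over $N$. Fix one, and let $t\in T_x$. The set $P'=\{x'\in P\colon t\in T_{x'}\}$ is clopen in $P$ and belongs to the filter given by $x$. Hence this filter lifts to a filter on $\mathbb P$, generic over $N$, which contains the body of $\bT$ restricted to $P'$ and $t$. Its generic point is $\langle x,u\rangle$ for some $u\in[T_x]$ extending $t$. By the forcing theorem and Borel absoluteness, $\langle x,u\rangle\in D$. So $D_x$ is dense in $[T_x]$ for uncountably many $x$, contradicting Claim~\ref{pureclaim}.

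\smallskip\noindent\textbf{Proof of (3).} Suppose that every real is refutable and $P_I$ is somewhere hypergraphable. By (2), Proposition~\ref{transferproposition} and Claim~\ref{denseclaim}, there are a family $\cG$ and a continuous pure template $\bT$, controlled by a countable set, such that $I$ and $I_\cG$ contain the same Borel subsets of $[\bT]$. Let $P$ be its domain and $\theta=\theta_P$. Define a Borel map $\Phi\colon\cantor\times\cantor\times Y\to[\bT]$ by
\[\Phi(\xi,\eta,w)=\langle\theta(\xi),h_{T'}(w)\rangle,\quad\text{where }T'=(T_{\theta(\xi)})^\xi.\]
The argument $\eta$ is a dummy.

We check the hypothesis of Theorem~\ref{fantheorem} for the pullbacks of $\cG$ under $\Phi$. Let $P'$ be a spread perfect set, and consider the template $\bT'$ which sends $\theta(\xi)$ to $(T_{\theta(\xi)})^\xi$ for $\xi\in P'$. The only label of this tree which may fail to be a label of $T_{\theta(\xi)}$ is $\xi$ itself. Since $P'\cap E_y$ is countable for every $y$, each code displayed by $\bT'$ is displayed by $\bT$. As $[\bT']\subset[\bT]$, the template $\bT'$ is pure.

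Now let $Q$ be perfect and $W'\subset Y$ Borel and nonmeager. The set $\Phi[P'\times Q\times W']$ is an injective Borel image of $P'\times W'$, so it is Borel. It is nonmeager in every section of $[\bT']$, so it is $I$-positive by Claim~\ref{pureclaim}. It therefore contains an edge of each $G\in\cG$, as required.

Let $M$ be a countable model containing the pullbacks. Since every real is refutable, there is a code $y$ for the template $\bT$ whose list includes all reals of $M$. Then $a^y$ is $M$-admissible. By Theorem~\ref{fantheorem}, the set $B(a^y)\times Y$ is not covered by countably many Borel anticliques of the pullbacks. The map $\Phi$ sends this set into $B_y$, so $B_y\notin I_\cG$. But $B_y$ is a Borel subset of $[\bT]$ which belongs to $I$, a contradiction.

\smallskip\noindent\textbf{Proof of (4).} Suppose that $r$ is not refutable. Given $A\in P_I$, choose a pure template $\bT$ with $[\bT]\subset A$, and let $\bT^r$ be the template $x\mapsto(T_x)^r$. We show that $[\bT^r]\cap B_y\in K$ for every code $y$.

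If not, there are uncountably many $\xi\in E_y$ such that, for $x=\theta_y(\xi)$, the set $[(T_x)^r]\cap[(T^y_x)^\xi]$ is not thin. For each such $\xi$, some comb is contained both in a constituent $[\vec f\conc r;k]$ of $(T_x)^r$ and in a constituent $[\vec g\conc\xi;l]$ of $(T^y_x)^\xi$. By ($*$), one of the sequences $\vec f\conc r$ and $\vec g\conc\xi$ is an initial segment of the other. So one of the following holds:
\begin{itemize}
\item $\xi=r$;
\item $r$ occurs in $\vec g$, and so is a label of $T^y_x$;
\item $\xi$ occurs in $\vec f$, and so is a label of $T_x$.
\end{itemize}
The first case occurs for at most one $\xi$. So does the second, since otherwise $r$ would be on the list of $y$ and hence refutable. Thus the third case occurs uncountably often, and $\bT$ displays $y$. By purity $B_y$ is disjoint from $[\bT]$, a contradiction.

It follows that $I$ and $K$ contain the same Borel subsets of $[\bT^r]$, so $P_I$ below this condition is isomorphic to $P_K$. Such conditions are dense. A maximal antichain of them shows that $\RO(P_I)\cong\RO(P_K)^\kappa$ for some $1\leq\kappa\leq\cc$, and (\ref{powers}) completes the proof.
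\end{proof}

\subsection{Complexity and independence}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
For (1), choose a coanalytic set $R\subset(\cantor)^3$ such that $c\in S$ if and only if $\exists r\,\forall s\ \langle r,s\rangle\notin R_c$. Put $I_c=I_{R_c}$ and apply Theorem~\ref{idealtheorem}, absorbing the parameter of $R$ into $c$.

For (2), choose a $\bS^1_3$ set $S'$ such that $c\in S$ if and only if $\forall d\ \langle c,d\rangle\in S'$. Let $\langle I_{c,d}\rangle$ be the family given by (1) for $S'$. Let $I_c$ be the $\sigma$-ideal on $\cantor\times X$ generated by the Borel sets $A$ such that $A_d\in I_{c,d}$ for all $d$. By the first reflection theorem, the same condition describes the analytic members of $I_c$. Hence the family $\langle I_c\rangle$ is uniform.

The sets $\{d\}\times A$ with $A\in P_{I_{c,d}}$ are dense in $P_{I_c}$. So $P_{I_c}$ is proper and preserves Baire category, and its completion is $\prod_d\RO(P_{I_{c,d}})$. If $c\in S$, this is $\RO(P_K)$ by (\ref{powers}). If $c\notin S$, then $P_{I_c}$ is nowhere hypergraphable below $\{d\}\times X$ for some $d$.
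\end{proof}

\begin{corollary}
\label{complexitycorollary}
Let $\langle I_c\rangle$ range over the uniform families whose quotients are proper and preserve Baire category.
\begin{enumerate}
\item The sets $\{c\colon P_{I_c}\text{ is somewhere hypergraphable}\}$ are exactly the $\bS^1_3$ sets.
\item The sets $\{c\colon P_{I_c}\text{ is locally hypergraphable}\}$ are exactly the $\bP^1_4$ sets.
\item Every $\bP^1_4$ set has the form $\{c\colon P_{I_c}\text{ is hypergraphable}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{transferproposition}, a proper hypergraphable quotient is locally hypergraphable. So Theorem~\ref{maintheorem} gives everything except the upper bounds.

The relation $D\in I_\cG$ is coanalytic in the codes for a Borel set $D$ and a family $\cG$. To see this, place the family with code $p$ on the fiber $\{p\}\times X$, for all $p$ at once, and apply Fact~\ref{zfact}(1) to the resulting hypergraphs. Hence the statement ``$I_c$ and $I_\cG$ contain the same Borel subsets of $A$'' is $\bP^1_2$. By Proposition~\ref{transferproposition}, $P_{I_c}$ is somewhere hypergraphable if and only if this statement holds for some $\cG$ and some positive Borel set $A$, which is $\bS^1_3$. Asking for such an $A$ inside every positive Borel set is $\bP^1_4$.
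\end{proof}

The construction is effective and is carried out in ZFC. It can therefore be applied to any $\Sigma^1_3$ or $\Pi^1_4$ sentence.

\begin{corollary}
\label{independencecorollary}
There are $\sigma$-ideals $I_0$ and $I_1$, defined without parameters, for which ZFC proves the following. Both are \pos, both have proper quotients preserving Baire category, and:
\begin{enumerate}
\item $P_{I_0}$ is hypergraphable if and only if there is a nonconstructible real;
\item $P_{I_1}$ is hypergraphable if and only if every real has a sharp.
\end{enumerate}
\end{corollary}

\begin{proof}
The first right-hand side is $\Sigma^1_3$ and the second is $\Pi^1_4$.
\end{proof}

\section{Appendix: quoted facts and auxiliary computations}
\label{appendix}

\subsection{Idealized forcing}

\begin{fact}
\label{zfact}
\textnormal{\cite[Theorem 6.1]{Z19}} Let $\cG$ be a countable family of analytic hypergraphs on $X$.
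\begin{enumerate}
\item $I_\cG$ is \pos.
\item A Borel subset of $\cantor\times X$ with all vertical sections in $I_\cG$ is covered by countably many Borel sets $B_n$ such that, for some $G_n\in\cG$, all vertical sections of $B_n$ are $G_n$-anticliques.
\end{enumerate}
\end{fact}

\begin{fact}
\label{properfact}
\textnormal{\cite[Corollary 3.5.4]{Z08}, see also \cite[Section 5.3]{Z19}} Suppose that for every countable model $M$ containing $I$, the poset $P_I\cap M$ forces its generic point out of all ground model Borel sets in $I$. Then $P_I$ is proper and preserves Baire category.
\end{fact}

We also use the Borel reading of names \cite[Proposition 2.3.1]{Z08}: if $P_I$ is proper, then every name for a point of a Polish space is, below a dense set of conditions, a Borel function of the generic point.

\begin{proposition}
\label{transferproposition}
Let $I$ be a $\sigma$-ideal on $X$ with $P_I$ proper. Call $A\in P_I$ \emph{presented} if for some countable family $\cG$ of analytic hypergraphs on $X$, the ideals $I$ and $I_\cG$ contain the same Borel subsets of $A$. The restriction of $P_I$ to a presented condition is hypergraphable. Conversely, if the restriction to $B$ is hypergraphable, then presented conditions are dense below $B$.
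\end{proposition}

\begin{proof}
For the first assertion, add to $\cG$ the hypergraph of one-point edges in $A$. This puts $X\setminus A$ into the ideal and changes nothing inside $A$.

For the second, view $P_I$ below $B$ and a poset $P_{I'}$, where $I'=I_{\cG'}$, as dense subsets of one Boolean algebra. Both are proper. Let $\dot x,\dot x'$ be the names for their generic points. Below any given condition, find $A_1\in P_I$ and a Borel function $f$ on $A_1$ with $A_1\Vdash f(\dot x)=\dot x'$. Then find $A'\in P_{I'}$ below $A_1$ and a Borel function $f'$ on $A'$ with $A'\Vdash f'(\dot x')=\dot x$. Put
\[A=\{x\in A_1\colon f(x)\in A'\text{ and }f'(f(x))=x\}.\]
Since $A'\Vdash\dot x\in A$, the set $A$ is $I$-positive. The function $f$ is injective on $A$, so it sends Borel subsets of $A$ to Borel sets.

Let $D\subset A$ be Borel. If $D\notin I$, then $D\Vdash\dot x'\in f[D]$, so $f[D]\notin I'$. If $f[D]\notin I'$, then $f[D]\Vdash\dot x\in D$, so $D\notin I$. Thus the pullbacks of $\cG'$ under $f\restriction A$ show that $A$ is presented.
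\end{proof}

\begin{proposition}
\label{cohenproposition}
Let $M$ be a countable transitive model of enough set theory, $\mathbb C\in M$ a poset, and $\dot z\in M$ a name for a point of a Polish space which is forced to be Cohen generic over $M$. For each $q\in\mathbb C$ there is an open set $U_q$ such that a point $z$ Cohen generic over $M$ lies in $U_q$ if and only if $z=\dot z/g$ for some filter $g\ni q$ generic over $M$.
\end{proposition}

\begin{proof}
Let $C_q$ be the complement of the union of all basic open sets $O$ with $q\Vdash\dot z\notin O$, and let $U_q$ be its interior. If $g\ni q$ is generic, then $\dot z/g$ lies in $C_q$ and not on its boundary, so it lies in $U_q$.

Conversely, let $z\in U_q$ be Cohen generic and let $D\in M$ be dense in $\mathbb C$. For each nonempty basic open $O\subset U_q$, some $q'\leq q$ in $D$ forces $\dot z\in O$, and then $U_{q'}$ meets $O$. So the sets $U_{q'}$ for $q'\leq q$ in $D$ have union dense in $U_q$, and one of them contains $z$. Iterating, we get a descending sequence of conditions $q'$ with $z\in U_{q'}$ which generates a generic filter $g$. No condition in $g$ forces $\dot z$ out of a basic neighborhood of $z$, so $\dot z/g=z$.
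\end{proof}

\subsection{Finding templates}

The proof below combines the tree construction of Kechris \cite{Ke77} with the Gandy--Harrington argument familiar from Harrington's proof of Silver's theorem.

\begin{proof}[Proof of Proposition~\ref{templateproposition}]
Bodies are $K$-positive by (T1) and the Baire category theorem. For the converse, let $C\subset X\times\omega^\omega$ be a $\Pi^0_1(z)$ set projecting onto $A$. Call a pair $\langle x,T\rangle$ \emph{certified} if $T$ is a regular tree and there is a function $\phi\colon Y\to\omega^\omega$ such that $\phi(w)\restriction n$ depends only on $w\restriction n$, and $\langle x,h_T(w),\phi(w)\rangle\in C$ for all $w$. It suffices to check the last demand on a countable dense set, so this property is $\Sigma^1_1(z)$. It implies $[T]\subset A_x$.

\begin{claim}
If $A_x\notin J$, then $\langle x,T\rangle$ is certified for some $T$.
\end{claim}

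\begin{proof}
For $t\in\Lambda^{<\omega}$ and $\sigma\in\omega^{<\omega}$, let $A(t,\sigma)$ be the set of $u\supset t$ such that $\langle x,u,\alpha\rangle\in C$ for some $\alpha\supset\sigma$. Call $\langle t,\sigma\rangle$ good if $A(t,\sigma)\notin J$. The pair of empty sequences is good.

If $\langle t,\sigma\rangle$ is good, so is $\langle t,\sigma'\rangle$ for some one-step extension $\sigma'$ of $\sigma$. Remove from $A(t,\sigma')$ the countably many sets $A(t',\sigma')$ which lie in $J$. The remainder is not in $J$, so it is not thin. Hence there are $t'\supseteq t$ and a regular set of letters $\lambda$ for which $\langle t'\conc\lambda,\sigma'\rangle$ is good. Repeating this step builds $T$ from the first coordinates and $\phi$ from the second. The pair is certified because $C$ is closed.
\end{proof}

Let $\mathcal R$ be the $\Sigma^1_1(z)$ set of certified pairs $\langle x,T\rangle$ with $x\notin\Delta^1_1(z)$. If $\mathcal R$ is empty, then after removing countably many vertical sections from $A$ we get an analytic set with all sections in $J$. By Fact~\ref{zfact}(1) and the first reflection theorem, it has a Borel superset with the same property. Fact~\ref{zfact}(2) then gives $A\in K$.

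Suppose that $\mathcal R$ is nonempty. Pass to a nonempty $\Sigma^1_1(z)$ subset $\mathcal R'$ on which the Gandy--Harrington topology relative to $z$ is Polish, and work in this topology. Let $\mu_0(x,T)=x$, and let $\mu_n(x,T)$ for $n\geq1$ be $\Delta^1_1$ functions listing the marks of $T$, padded with the zero sequence. If $r\notin\Delta^1_1(z)$, the closed set $\mu_n^{-1}\{r\}$ is nowhere dense, since a nonempty $\Sigma^1_1(z)$ subset of it would make $\{r\}$ a $\Sigma^1_1(z)$ singleton. In particular, $\mathcal R'$ has no isolated points.

By the Kuratowski--Ulam theorem, the pairs $\langle p,p'\rangle$ such that $\mu_n(p)=\mu_{n'}(p')\notin\Delta^1_1(z)$ for some $n,n'$ form a meager subset of $\mathcal R'\times\mathcal R'$. Mycielski's theorem gives a Cantor set in $\mathcal R'$ in which no two distinct points form such a pair. This set is compact in the original topology, and its points have distinct first coordinates. So it is the graph of a continuous template, which is controlled by $\Delta^1_1(z)$ and has body inside $A$.

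Thus $A\notin K$ is equivalent both to the existence of such a template and to the statement $\mathcal R\neq\emptyset$. The latter is $\Sigma^1_1$ in $z$ and the index of $A$.
\end{proof}

\end{document}
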